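# The central limit theorem for the hierarchy of freeness from a three-term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz and Lenczewski proved that the moments of normalized sums of $m$-free random variables converge to sums over non-crossing pairings of depth at most $m$. We give a one-page proof from the definition that quotes no other result. The normalized sum satisfies an exact three-term identity, and the theorem follows by letting $N\to\infty$ in its coefficients. We also give short proofs of their invariance principle, their Poisson theorem and their formulas for the limit laws.

## 1. The theorem and its known proofs

### Definitions

We recall Lenczewski's construction [L1] in the form used in [FL]. Let $\mathcal A$ be a unital complex algebra and $\phi$ a linear functional on it with $\phi(1)=1$. Call $x$ *centered* if $\phi(x)=0$, and put $x^\circ=x-\phi(x)1$. Let $\widetilde{\mathcal A}$ be $\mathcal A$ with an idempotent $t$ freely adjoined. The Boolean extension of $\phi$ is
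$$\widetilde\phi(b_0\,t\,b_1\,t\cdots t\,b_r)=\phi(b_0)\phi(b_1)\cdots\phi(b_r),\qquad b_i\in\mathcal A .$$

Put a copy of $\widetilde{\mathcal A}$ at each *site* $(l,k)$, where $l\ge1$ is the *column* and $k\ge1$ is the *level*. Let $\mathcal B$ be the tensor product of these copies, spanned by the elementary tensors with all but finitely many factors in $\{1,t\}$. Put $\Phi=\bigotimes\widetilde\phi$.

Write $a^{(l,k)}$ for $a$ placed at site $(l,k)$, with $1$ elsewhere. For $k\ge 1$, let $p_{l,k}$ have $t$ at every site of level $\ge k$ outside column $l$, and $1$ elsewhere. Put $p_{l,0}=0$. For a fixed $m\ge1$, the *$m$-free copies* of $a$ and their normalized sums are
$$j_l(a)=\sum_{k=1}^m a^{(l,k)}\,(p_{l,k}-p_{l,k-1}),\qquad S_N(a)=\frac1{\sqrt N}\sum_{l=1}^N j_l(a).\tag{1}$$

In a non-crossing partition, a block $C$ *encloses* a block $B$ if $\min C<\min B$ and $\max B<\max C$. The *depth* of $B$ is one plus the number of blocks enclosing it. Let $NC_n(m)$ be the set of non-crossing partitions of $\{1,\dots,n\}$ whose blocks all have depth at most $m$. Let $NC_n^{\rm pair}(m)$ be the set of pairings among them.

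**Theorem 1** ([FL, Theorem 3.5]). *If $a_1,\dots,a_n\in\mathcal A$ are centered, then*
$$\lim_{N\to\infty}\Phi\big(S_N(a_1)\cdots S_N(a_n)\big)=\sum_{\pi\in NC_n^{\rm pair}(m)}\ \prod_{\{p<q\}\in\pi}\phi(a_pa_q).$$
*In particular, the limit is $0$ for odd $n$.*

In [FL], $\phi$ is a state on a $*$-algebra $\mathcal A=\mathcal A^0\oplus\mathbb C1$, and $S_N(a)$ is defined by (1) for $a$ in the subalgebra $\mathcal A^0$. We need neither positivity nor this splitting. We use (1) for all $a\in\mathcal A$, as in [L2, (3.3)], so the statement above contains theirs.

### Previous proofs

The proof in [FL] has four stages:

1. A "pyramid formula" is derived from the GNS construction of [FLS].
2. Mixed moments are shown to be permutation invariant and to factorize.
3. A general limit theorem, such as that of [SvW], reduces the problem to pairings.
4. Three lemmas treat the crossing pairings, the non-crossing pairings of depth greater than $m$, and those of depth at most $m$. The last case takes a double induction.

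Lenczewski [L2] later placed the $m$-free limit laws within the theory of filtered random variables, which uses a new class of adapted partitions.

The shortest route I know from the later literature has three stages. One realizes the $m$-free product on a truncated free product of Hilbert spaces (described in [LS, §4]). One then applies Jekel and Liu's expansion of mixed moments in Boolean cumulants [JL, Theorem 4.21], stated for $C^*$-algebras. Finally one counts labelled non-crossing partitions asymptotically, as [JOW] does for digraph products.

### What is new

The contribution is the proof in Section 2. Each route above first evaluates mixed moments of the individual variables $j_l(a_i)$ and then sums over the labels $l$. We sum over the labels first. This gives the identity (3), which is exact for every $N$ and for arbitrary non-commuting centered variables.

None of the four stages of [FL] is then needed. The proof uses no Hilbert space, no cumulants and no mixed-moment formula. The only partitions that occur are those in the answer.

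The underlying ideas have precedents. The action of $t$ below is the algebraic form of the vacuum projection of [FLS], as recalled in [FL, §2]. Our stacks are the reduced words of Voiculescu's free product [V]. Splitting an operator into raising, lowering and level-preserving parts on symmetrized vectors is the method of quantum decomposition [H, HO].

## 2. Proof of Theorem 1

**Step 1: at most one term of $j_l(a)$ acts.** Let $\widetilde{\mathcal A}$ act on the vector space $\mathcal A$ by
$$a\cdot x=ax,\qquad t\cdot x=\phi(x)1.$$
Then $\widetilde\phi(w)=\phi(w\cdot1)$. Note that $t$ fixes $1$ and kills centered elements.

So $\mathcal B$ acts factorwise on the tensor product of copies of $\mathcal A$, one per site, with all but finitely many factors equal to $1$. With $\Omega=\bigotimes1$ and $E=\bigotimes\phi$, we have
$$\Phi(X)=E(X\Omega),\qquad X\in\mathcal B .$$

A *stack* of height $h$, where $0\le h\le m$, is a vector
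$$v=x_1^{(l_1,1)}x_2^{(l_2,2)}\cdots x_h^{(l_h,h)}\,\Omega$$
with centered entries $x_k$ and with $l_k\ne l_{k+1}$ for $1\le k<h$.

Fix $l$, and let $g$ be the highest level of an entry outside column $l$, with $g=0$ if there is none. Then $p_{l,k}v=0$ for $k\le g$ and $p_{l,k}v=v$ for $k>g$. Hence only the term $k=g+1$ of (1) can contribute to $j_l(a)v$. Since $g=h-1$ if the top entry lies in column $l$, and $g=h$ otherwise,
$$j_l(a)v=\begin{cases}a^{(l,h)}v&\text{if } h\ge1\text{ and }l=l_h,\\[2pt] \mathbf 1_{h<m}\;a^{(l,h+1)}v&\text{otherwise.}\end{cases}\tag{2}$$

**Step 2: sum over the columns.** Define the multilinear bracket
$$[x_1,\dots,x_h]=N^{-h/2}\sum_{\substack{1\le l_1,\dots,l_h\le N\\ l_k\ne l_{k+1}}}x_1^{(l_1,1)}\cdots x_h^{(l_h,h)}\,\Omega,\qquad [\ ]=\Omega .$$
Let $a,x_1,\dots,x_h$ be centered, with $1\le h\le m$. Summing (2) gives
$$S_N(a)[x_1,\dots,x_h]=\mathbf 1_{h<m}[x_1,\dots,x_h,a]+N^{-1/2}[x_1,\dots,x_{h-1},ax_h].$$
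Now write $ax_h=\phi(ax_h)1+(ax_h)^\circ$. Counting the choices of $l_h$ gives
$$N^{-1/2}[x_1,\dots,x_{h-1},1]=c_h[x_1,\dots,x_{h-1}],$$
where $c_1=1$ and $c_h=1-1/N$ for $h\ge2$. Therefore
$$\boxed{\begin{aligned}S_N(a)[x_1,\dots,x_h]={}&\mathbf 1_{h<m}\,[x_1,\dots,x_h,a]&&\text{(push)}\\ &+c_h\,\phi(ax_h)\,[x_1,\dots,x_{h-1}]&&\text{(pop)}\\ &+N^{-1/2}\,[x_1,\dots,x_{h-1},(ax_h)^\circ]&&\text{(merge).}\end{aligned}}\tag{3}$$
For $h=0$ there is only the push, $S_N(a)[\ ]=[a]$. All entries on the right of (3) are again centered, so the identity can be iterated.

**Step 3: let $N\to\infty$.** Apply $S_N(a_n),\dots,S_N(a_1)$ in turn to $[\ ]$, using (3). Then apply $E$, which sends $[\ ]$ to $1$ and every nonempty bracket with centered entries to $0$.

The moment becomes a sum of at most $3^n$ terms, one for each sequence of moves from the empty list back to the empty list. Each term depends on $N$ only through the factors $c_h\to1$ and $N^{-1/2}\to0$. So only sequences of pushes and pops survive in the limit.

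Write ")" at position $i$ if $S_N(a_i)$ pushes, and "(" if it pops. The surviving sequences are exactly the balanced strings of $n$ parentheses nested at most $m$ deep. Matching the parentheses identifies these strings with $NC_n^{\rm pair}(m)$. The pop at position $p$ removes the entry $a_q$ pushed at the matching position $q>p$, and so contributes $\phi(a_pa_q)$. This is the stated formula. $\blacksquare$

**Remark.** The number of merges has the same parity as $n$. So the error in Theorem 1 is $O(N^{-1})$ for even $n$ and $O(N^{-1/2})$ for odd $n$.

## 3. The invariance principle and the Poisson theorem

The proof of Theorem 1 is complete. The rest of the paper recovers the companion results of [FL].

For summands that are not identically distributed, we use (2) and keep the labels. Formula (4) below is the Jekel–Liu expansion for this product, and we prove it directly.

Fix $m$ and $n$. Let $X_i=\sum_{l=1}^Lj_l(a_i(l))$ for $i=1,\dots,n$. The integer $L$, the elements $a_i(l)$ and the functional $\phi$ may all depend on $N$. For a nonempty set $B=\{i_1<\dots<i_r\}\subseteq\{1,\dots,n\}$, put
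$$u_B(l)=\phi\big(a_{i_1}(l)\cdots a_{i_r}(l)\big).$$
Norms of functions of $l$ refer to counting measure.

**Theorem 2.** *Suppose that for every nonempty $B$, as $N\to\infty$,*
$$\sum_lu_B(l)\to\psi(B),\qquad\|u_B\|_1=O(1),\qquad\|u_B\|_\infty\to0 .$$
*Then*
$$\Phi(X_1\cdots X_n)\to\sum_{\pi\in NC_n(m)}\ \prod_{B\in\pi}\psi(B).$$

*Proof.* Put
$$\beta_B(l)=\widetilde\phi\big(a_{i_1}(l)\,(1-t)\,a_{i_2}(l)\,(1-t)\cdots(1-t)\,a_{i_r}(l)\big).$$
Call a labelling $\ell:\pi\to\{1,\dots,L\}$ *proper* if no block has the same label as the innermost block enclosing it. We claim that
$$\Phi(X_1\cdots X_n)=\sum_{\pi\in NC_n(m)}\ \sum_{\ell\text{ proper}}\ \prod_{B\in\pi}\beta_B(\ell(B)).\tag{4}$$

Apply $X_n,\dots,X_1$ in turn to $\Omega$. By (2), each step either multiplies the top entry or, if $h<m$, starts a new entry in a column different from that of the top entry. After each step, split the new top entry as $y=(1-t)\cdot y+\phi(y)1$. The first term *keeps* the entry, now centered. The second *removes* it, with the factor $\phi(y)$. Only the histories that end with the empty stack survive $E$.

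Given such a history, group the indices that acted on the same entry into a block, and label the block by the column of that entry. An entry must be removed before any entry below it is touched again. So the resulting partition is non-crossing.

Conversely, a labelled non-crossing partition determines the history: start the entry of $B$ at $\max B$ and remove it at $\min B$. At a step $i\in B$, the other entries present belong to the blocks $C\ne B$ with $\min C<i<\max C$. These are exactly the blocks enclosing $B$, and they were started earlier. So the entry of $B$ is on top, as required. Its level is the depth of $B$, and the entry just below it belongs to the innermost enclosing block.

Thus (2) allows the history exactly when $\pi\in NC_n(m)$ and $\ell$ is proper. The factor produced on removing the entry of $B$ is $\beta_B(\ell(B))$. This proves (4).

Expanding the factors $1-t$ shows that $\beta_B-u_B$ is a fixed signed sum of products, each of at least two functions $u_C$. Hence $\|\beta_B-u_B\|_1\to0$, and $\beta_B$ satisfies the same three hypotheses as $u_B$.

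For distinct blocks $B,C\in\pi$, the labellings with $\ell(B)=\ell(C)$ have total absolute weight at most
$$\|\beta_B\|_\infty\prod_{D\in\pi,\ D\ne B}\|\beta_D\|_1\longrightarrow0 .$$
So in the limit we may sum over all labellings in (4). That sum equals $\prod_B\sum_l\beta_B(l)$, which tends to $\prod_B\psi(B)$. $\blacksquare$

**Corollary 3** (Poisson theorem, [FL, Theorem 6.1]). *Let $\mathcal A=\mathbb C[x]$, and let $\phi=\phi_N$ satisfy $N\phi_N(x^r)\to\lambda>0$ for every $r\ge1$. Then*
$$\Phi\Big(\big(j_1(x)+\dots+j_N(x)\big)^n\Big)\to\sum_{\pi\in NC_n(m)}\lambda^{|\pi|},$$
*where $|\pi|$ is the number of blocks of $\pi$.*

*Proof.* Take $L=N$, $a_i(l)=x$ and $\psi(B)=\lambda$ in Theorem 2. $\blacksquare$

**Corollary 4** (invariance principle, [FL, Theorem 4.1]). *Let $a_1,\dots,a_n$ be centered, and let $f_1,\dots,f_n\in L^2(\mathbb R_+)$ be real-valued with compact support. Put*
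$$X_i=\sum_{l\ge1}w_i(l)\,j_l(a_i),\qquad w_i(l)=\frac1{\sqrt N}\int_{l-1}^lf_i(s/N)\,ds .$$
*Then*
$$\Phi(X_1\cdots X_n)\to\sum_{\pi\in NC_n^{\rm pair}(m)}\ \prod_{\{p<q\}\in\pi}\phi(a_pa_q)\int_0^\infty f_p(s)f_q(s)\,ds .$$

Centering is implicit in the statement in [FL]. It is needed already for $n=1$.

*Proof.* Let $I_l=((l-1)/N,\,l/N]$. The numbers $w_i(l)$ are the coefficients of $f_i$ in the orthonormal system $(\sqrt N\,\mathbf 1_{I_l})_l$. The Bessel and Cauchy–Schwarz inequalities give
$$\|w_i\|_2\le\|f_i\|_{L^2},\qquad\|w_i\|_\infty^2\le\max_l\int_{I_l}f_i^2\longrightarrow0 .$$
The orthogonal projections onto the closed spans of these systems converge strongly to the identity, as one checks on continuous functions of compact support. Hence $\sum_lw_p(l)w_q(l)\to\int f_pf_q$.

Apply Theorem 2 with $a_i(l)=w_i(l)a_i$. If $|B|=1$, then $u_B=0$. If $|B|\ge3$, then $\|u_B\|_1\to0$, by bounding two factors $w_i$ in $\ell^2$ and the others in $\ell^\infty$. If $B=\{p<q\}$, the hypotheses hold with $\psi(B)=\phi(a_pa_q)\int f_pf_q$. $\blacksquare$

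**The Fock space model** ([FL, Theorem 4.2]). On $\bigoplus_{h=0}^mL^2(\mathbb R_+)^{\otimes h}$, the truncated creation operator of $f$ pushes $f$ if $h<m$. The annihilation operator of $f$ pops the most recent entry $f'$, with weight $\langle f,f'\rangle$.

By the parenthesis matching of Step 3, a vacuum moment of these operators is the sum of $\prod_{\{p<q\}\in\pi}\langle f_p,f_q\rangle$ over those $\pi\in NC_n^{\rm pair}(m)$ in which each $p$ annihilates and each $q$ creates. This is the limit in Corollary 4 when $a_i\in\{a,a^*\}$, $\phi(aa^*)=1$, and all other first and second moments of $a,a^*$ vanish.

**Remark on units.** Outside $\mathcal A^0$, Theorem 1 must be read with formula (1), and not with the unital extension $j_l(1)=1$. To see this, take $m=1$ and $x\in\mathcal A^0$ with mean $\mu\ne0$ and variance $\sigma^2\ne0$. By (4), the third moment of $N^{-1/2}\sum_{l\le N}(j_l(x)-\mu1)$ is $-\mu\sigma^2\sqrt N+O(N^{-1/2})$, which diverges.

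## 4. The limit laws

We use the classical correspondence between weighted paths and tridiagonal matrices (compare [F]). It replaces the generating functions and residue computations of [FL].

Let $A_d$ be the adjacency matrix of the path with $d$ vertices. For $\theta=k\pi/(d+1)$ with $1\le k\le d$, the vector $(\sin r\theta)_{r=1}^d$ is an eigenvector with eigenvalue $2\cos\theta$ and squared norm $(d+1)/2$. So the spectral measure of $A_d$ at the first vertex is
$$\nu_d=\frac2{d+1}\sum_{k=1}^d\sin^2\!\Big(\frac{k\pi}{d+1}\Big)\,\delta_{2\cos(k\pi/(d+1))}.$$

A finitely supported measure is determined by its moments. Indeed, integrating the square of the polynomial whose roots are its atoms confines any measure with the same moments to those atoms. Interpolation then fixes the masses.

**Corollary 5** ([FL, Corollary 3.6 and Theorem 5.3]). *If $\phi(x)=0$ and $\phi(x^2)=1$, the limit law of $S_N(x)$ is $\nu_{m+1}$.*

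*Proof.* By Step 3, the $n$-th limit moment counts the walks of length $n$ from $0$ to $0$ on the path $0,1,\dots,m$. This number is the $n$-th moment of $\nu_{m+1}$. $\blacksquare$

For continuous $F$, the integral $\int F\,d\nu_d$ is a Riemann sum for $\frac2\pi\int_0^\pi F(2\cos\theta)\sin^2\theta\,d\theta$. So these laws converge weakly to the semicircle law as $m\to\infty$.

**Corollary 6** ([FL, Theorem 6.4]). *Put $\theta_k=k\pi/(m+1)$ and $y_k=1+\lambda+2\sqrt\lambda\cos\theta_k$. The limit law in Corollary 3 is*
$$\frac{1}{1+\lambda+\dots+\lambda^m}\,\delta_0+\sum_{k=1}^m\frac{2\lambda\sin^2\theta_k}{(m+1)\,y_k}\,\delta_{y_k}.$$

*Proof.* Encode $\pi\in NC_n(m)$ by its unlabelled history, as in the proof of (4), and give weight $\lambda$ to each step that starts an entry. At height $h$ the possible steps are as follows.

| Step | Condition | New height | Weight |
|---|---|---|---|
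| start and keep | $h<m$ | $h+1$ | $\lambda$ |
| start and remove | $h<m$ | $h$ | $\lambda$ |
| multiply and keep | $h>0$ | $h$ | $1$ |
| multiply and remove | $h>0$ | $h-1$ | $1$ |

A closed walk has as many up steps as down steps, so we may give both kinds the weight $\sqrt\lambda$. The resulting transfer matrix on $\operatorname{span}(e_0,\dots,e_m)$ is $MM^{\mathsf T}$, where $M$ is the $(m+1)\times m$ matrix with columns $\sqrt\lambda\,e_{k-1}+e_k$ for $k=1,\dots,m$. The limit law is therefore the spectral measure of $MM^{\mathsf T}$ at $e_0$.

We have $M^{\mathsf T}M=(1+\lambda)I+\sqrt\lambda\,A_m$, and $M^{\mathsf T}e_0$ is $\sqrt\lambda$ times the first basis vector. So for $n\ge1$,
$$\langle e_0,(MM^{\mathsf T})^ne_0\rangle=\lambda\int(1+\lambda+\sqrt\lambda\,s)^{n-1}\,d\nu_m(s)=\sum_{k=1}^m\frac{2\lambda\sin^2\theta_k}{m+1}\,y_k^{\,n-1}.$$
Since every $y_k$ is positive, this gives the stated masses away from $0$.

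The kernel of $MM^{\mathsf T}$ is spanned by $\sum_{h=0}^m(-\sqrt\lambda)^he_h$. Hence the mass at $0$ is $(1+\lambda+\dots+\lambda^m)^{-1}$. $\blacksquare$

In [FL] the mass at $0$ is written with Chebyshev polynomials. The two forms agree because $U_m\big(\frac{1+\lambda}{2\sqrt\lambda}\big)=\lambda^{-m/2}(1+\lambda+\dots+\lambda^m)$.
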